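\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\tf}{\mathcal{F}}
\newcommand{\toP}{\overset{\P}{\longrightarrow}}
\newcommand{\toL}{\overset{\mathcal{L}(\P)}{\longrightarrow}}

\title{A short proof of the LAN property for an ergodic diffusion with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kohatsu-Higa, Nualart and Tran proved the local asymptotic normality (LAN) property for the drift parameter of a multidimensional ergodic diffusion with jumps sampled at high frequency. We give a short proof of their theorem, in which Girsanov's theorem and H\"older's inequality take the place of Malliavin calculus and transition density estimates. The proof needs fewer hypotheses and allows L\'evy measures of infinite mass.
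\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\tf,\P)$. Let $N(dt,dz)$ be an independent Poisson random measure on $\R_+\times\R_0^d$, where $\R_0^d:=\R^d\setminus\{0\}$, with $\sigma$-finite intensity $\nu(dz)dt$. Write $\widetilde N(dt,dz):=N(dt,dz)-\nu(dz)dt$, and let $\{\tf_t\}_{t\geq0}$ be the augmented filtration of $(B,N)$. We study the $\R^d$-valued solution of
\begin{equation}\label{sde}
dX_t^{\theta}=b(\theta,X_t^{\theta})dt+\sigma(X_t^{\theta})dB_t+\int_{\R_0^d}c(X_{t-}^{\theta},z)\widetilde N(dt,dz),\qquad X_0^\theta=x_0,
\end{equation}
where the coefficients are measurable and the parameter $\theta$ ranges over an interval $\Theta\subset\R$. Fix $\theta_0\in\Theta$ and put $X:=X^{\theta_0}$. The data are $X^n:=(X_{t_0},\ldots,X_{t_n})$, where $t_k=k\Delta_n$ and
$$
0<\Delta_n\leq1,\qquad \Delta_n\to0,\qquad T_n:=n\Delta_n\to\infty.
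$$
No other relation between $n$ and $\Delta_n$ is assumed.

Our purpose is to give a short proof that this model is locally asymptotically normal. For diffusions without jumps, the LAN property is due to Gobet \cite{G02}, whose method \cite{G01} combines a Malliavin representation of the score with two-sided Gaussian bounds on the transition density. Such bounds fail when there are jumps. Kohatsu-Higa, Nualart and Tran \cite{KNT17} nevertheless proved the LAN property for \eqref{sde} with $\nu$ finite. They condition on the number and sizes of the jumps, bound the resulting densities, and derive large deviation type estimates. The case of infinite $\nu$ is left open in their paper.

Later, Ogihara and Uehara \cite{OU23} treated unknown parameters in the drift, the diffusion coefficient and the jump law together, by approximating the transition density. They assume finite jump activity and a balance condition between $n$ and $\Delta_n$. In dimension one, Gloter, Loukianova and Mai \cite{GLM18} proved the LAN property for continuous observation, and built efficient estimators from discrete data by discarding large increments. Amorino and Gloter \cite{AG20} removed the restrictions on $\Delta_n$ from this estimation problem by centering the truncated increments exactly.

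We take a different route, whose outline is known. One proves the LAN property for the continuously observed path and shows that its score can be recovered from the sample. The property then passes to the sample, by a principle that goes back to Le Cam and Yang \cite{LY88}. Becheri, Drost and Werker \cite{BDW16} used this scheme for jump diffusions, under conditions that include a stationary start and $n\Delta_n^2\to0$ (see the account in \cite[Appendix B]{N26}). The works closest to ours are those of Ning \cite{N26} on the Cox--Ingersoll--Ross process and of Ning and Shimizu \cite{NS26} on the CKLS process. They need no mesh condition, because they center the recovery errors so as to make them orthogonal. The cutoff of the score, this orthogonality and the final transfer step below all have counterparts there. Their recovery estimate comes from It\^o's formula for a primitive, and it relies on dimension one and on the absence of jumps.

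What we add is a simple way of recovering the score when there are jumps. Let $U$ be the increment of the continuous-time score over one sampling interval, and let $Z$ be its natural approximation by a linear function of the increment of $X$. Orthogonality is useful only if the error is $o(\sqrt{\Delta_n})$ in $L^2$, and the jumps prevent $U-Z$ from being that small. However, $U-Z$ is $o(\sqrt{\Delta_n})$ in $L^1$, and $U$, being a Brownian integral, is $O(\sqrt{\Delta_n})$ in $L^4$. The residual of $U$ given the two endpoints inherits both bounds. By H\"older's inequality, it is therefore $o(\sqrt{\Delta_n})$ in $L^2$. There is no need to detect the jumps, to count them, or to estimate any density.

Section 2 contains the hypotheses and the theorem. Section 3 recalls the textbook results that we use and states three elementary lemmas. The theorem is proved in Section 4, and the three lemmas in Section 5.

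Throughout, $^\ast$ is the transpose, $|\cdot|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_p$ is the norm of $L^p(\P)$. The arrows $\toP$ and $\toL$ stand for convergence in probability and in law under $\P$. A \emph{statistic} is a real random variable that is measurable with respect to $X^n$. Constants $C$ may change from line to line, but never depend on $n$ or $k$.

\section{Assumptions and main result}

We work under the following hypotheses.
\begin{itemize}
\item[\bf(H1)] For each $\theta\in\Theta$ there are a constant $C$ and a function $\zeta:\R_0^d\to\R_+$ with $\int\zeta^2d\nu<\infty$ such that, for all $x,y,z$,
\begin{gather*}
|b(\theta,x)-b(\theta,y)|+|\sigma(x)-\sigma(y)|\leq C|x-y|,\\
|c(x,z)-c(y,z)|\leq\zeta(z)|x-y|,\qquad |c(x,z)|\leq\zeta(z)(1+|x|).
\end{gather*}
\item[\bf(H2)] The $d\times d$ matrix $\sigma(x)$ is invertible for every $x$.
\item[\bf(H3)] There is a probability measure $\pi=\pi_{\theta_0}$ such that, for every locally bounded $\pi$-integrable function $f$,
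$$
\frac1T\int_0^Tf(X_t)dt\toP\int_{\R^d}f\,d\pi\qquad\text{as }T\to\infty.
$$
\item[\bf(H4)] For every $x$, the function $b(\cdot,x)$ is of class $C^1$. Moreover, the function
$$
\kappa(x):=\sup_{\theta\in\Theta}|\sigma^{-1}(x)\partial_\theta b(\theta,x)|
$$
is locally bounded and belongs to $L^2(\pi)$.
\end{itemize}

\noindent{\bf Comparison with the hypotheses of \cite{KNT17}:}
Theorem 2.2 of that paper assumes that $\nu$ is finite and imposes eight conditions, (A1)--(A8). These imply ours. Indeed, {\bf(H1)} is part of (A1), {\bf(H2)} follows from the uniform ellipticity (A2), and {\bf(H3)} is part of the ergodicity condition (A5). By (A4), $b$ is $C^1$ in $\theta$ and $|\partial_\theta b(\theta,x)|\leq C(1+|x|^q)$ uniformly in $\theta$. Since $\sigma^{-1}$ is bounded by (A2) and $\pi$ has all moments by (A5), {\bf(H4)} follows. We do not use the finiteness of $\nu$, conditions (A3) and (A6)--(A8), or any derivative of the coefficients in $x$.

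\medskip

For $u\in\R$, set $\theta_n:=\theta_0+u/\sqrt{T_n}$. It is understood that $\theta_n\in\Theta$ for large $n$, which is automatic when $\theta_0$ is an interior point. Let $p_n(\cdot;\theta_0)$ and $p_n(\cdot;\theta_n)$ be the densities of the sample under the two parameter values, with respect to a $\sigma$-finite measure $\mu_n$ that dominates both laws. The likelihood ratio
$$
\Lambda_n:=\frac{p_n(X^n;\theta_n)}{p_n(X^n;\theta_0)}
$$
does not depend on the choice of $\mu_n$, up to a $\P$-null set.

\begin{theorem}\label{main}
Assume {\bf(H1)}--{\bf(H4)}, and let
$$
\Gamma(\theta_0):=\int_{\R^d}(\partial_\theta b(\theta_0,x))^\ast(\sigma\sigma^\ast)^{-1}(x)\,\partial_\theta b(\theta_0,x)\,\pi(dx).
$$
There are statistics $\widehat S_n$, not depending on $u$, such that $\widehat S_n\toL\mathcal N(0,\Gamma(\theta_0))$ and, for every $u$,
$$
\log\Lambda_n=u\widehat S_n-\frac{u^2}{2}\Gamma(\theta_0)+o_{\P}(1).
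$$
In particular,
$$
\log\frac{p_n(X^n;\theta_n)}{p_n(X^n;\theta_0)}\toL u\,\mathcal N(0,\Gamma(\theta_0))-\frac{u^2}{2}\Gamma(\theta_0).
$$
\end{theorem}

\begin{remark}
By the comparison above, Theorem \ref{main} contains \cite[Theorem 2.2]{KNT17}. It also contains the variant for bounded drift in Subsection 4.4 of that paper. The method does not extend to a parameter in $\sigma$, since the laws of the paths are then mutually singular in general.
\end{remark}

\begin{example}
Let $d=1$, $b(\theta,x)=-\theta x$ with $\theta>0$, $c(x,z)=z$, and let $\sigma$ be a nonzero constant. Suppose only that $\int z^2\nu(dz)<\infty$, so that the jumps may have infinite variation. This Ornstein--Uhlenbeck process has a unique invariant law $\pi$, whose second moment is finite. Both $\pi$ and the law of $X_1$ have a Gaussian convolution factor, so they are equivalent, and Birkhoff's theorem gives {\bf(H3)}. The other hypotheses are immediate, and
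$$
\Gamma(\theta_0)=\frac1{2\theta_0}\Big(1+\frac1{\sigma^2}\int z^2\nu(dz)\Big).
$$
\end{example}

\section{Preliminaries}

Hypotheses {\bf(H1)}--{\bf(H4)} are in force from now on. Besides the basic inequalities of It\^o calculus, we use two standard results.

\smallskip
\noindent\emph{Existence and uniqueness} (\cite[Section IV.9]{IW89}, \cite[Chapter 6]{A09}). For any Brownian motion and Poisson random measure with intensity $\nu(dz)dt$ relative to a common filtration, \eqref{sde} has a unique adapted c\`adl\`ag solution. It is bounded in $L^2$ on bounded time intervals, and its law does not depend on the choice of the driving pair. After time $t$, it is a measurable function of its value at $t$ and of the later increments of the noise. A process that solves the equation up to a stopping time agrees with the solution up to that time.

\smallskip
\noindent\emph{Girsanov's theorem} (\cite[Theorems III.3.11 and III.3.17]{JS03}, \cite[Theorem II.6.3]{IW89}). Let $H$ be progressively measurable, with $\int_0^\infty|H_s|^2ds$ bounded by a constant. Then
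$$
L:=\exp\Big(\int_0^\infty H_s^\ast dB_s-\frac12\int_0^\infty|H_s|^2ds\Big)
$$
has mean one. Under the measure $L\cdot\P$, and relative to $\{\tf_t\}$, the process $B-\int_0^\cdot H_sds$ is a Brownian motion and $N$ is an independent Poisson random measure with unchanged intensity.

\smallskip
The next three lemmas are proved in Section 5. The first is the usual central limit theorem for Brownian integrals. For a locally bounded measurable function $f:\R^d\to\R^d$, we write
$$
S_n(f):=\frac1{\sqrt{T_n}}\int_0^{T_n}f(X_s)^\ast dB_s,\qquad \|f\|_\pi^2:=\int_{\R^d}|f|^2d\pi.
$$

\begin{lemma}\label{clt}
If $T_n^{-1}\int_0^{T_n}|f_n(X_s)|^2ds\toP v$ for a constant $v\geq0$, then $S_n(f_n)\toL\mathcal N(0,v)$. In particular, by {\bf(H3)}, $S_n(f)\toL\mathcal N(0,\|f\|_\pi^2)$ whenever $\|f\|_\pi<\infty$.
\end{lemma}

The second lemma is the one that deals with the jumps.

\begin{lemma}\label{proj}
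Let $U$ and $Z$ be integrable random variables, with $Z$ measurable with respect to a $\sigma$-field $\mathcal G$. Then $D:=U-\E[U|\mathcal G]$ satisfies
\begin{equation*}
\textnormal{(i)}\ \ \|D\|_1\leq2\|U-Z\|_1,\qquad\qquad
\textnormal{(ii)}\ \ \|D\|_2\leq2\|U-Z\|_1^{1/3}\|U\|_4^{2/3}.
\end{equation*}
\end{lemma}

The third is a standard moment estimate. For a given $k\in\{0,\ldots,n-1\}$ and $s\in[t_k,t_{k+1}]$, put
$$
\rho_s:=\frac{|X_s-X_{t_k}|}{1+|X_{t_k}|},\qquad\text{so that}\qquad 1+|X_s|\leq(1+|X_{t_k}|)(1+\rho_s).
$$

\begin{lemma}\label{moment}
For all $k$ and all $s\in[t_k,t_{k+1}]$, we have $\E[\rho_s^2]\leq C\Delta_n$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

The proof has three steps. We first expand the likelihood ratio of the whole path and compare it with $\Lambda_n$. We then recover its main term from the sample. Finally, we show that the difference between the two ratios is negligible. Set
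$$
g(x):=\sigma^{-1}(x)\partial_\theta b(\theta_0,x),\qquad h_n(x):=\sigma^{-1}(x)\big(b(\theta_n,x)-b(\theta_0,x)\big),
$$
and note that $\Gamma:=\Gamma(\theta_0)=\|g\|_\pi^2$.

\subsection{Expansion of the likelihood ratio of the path}

We stop the Girsanov density in order to keep it bounded in $L^2$. With $K:=u^2\Gamma+1$, let
\begin{align*}
\tau_n&:=T_n\wedge\inf\Big\{t\geq0:\int_0^t|h_n(X_s)|^2ds\geq K\Big\},\\
L_n&:=\exp\Big(\int_0^{\tau_n}h_n(X_s)^\ast dB_s-\frac12\int_0^{\tau_n}|h_n(X_s)|^2ds\Big).
\end{align*}
Then $\E[L_n]=1$. Moreover, $L_n^2$ is at most $e^K$ times the same exponential with $2h_n$ in place of $h_n$, so
\begin{equation}\label{L2}
\E[L_n^2]\leq e^K.
\end{equation}

\begin{lemma}\label{expansion}
As $n\to\infty$, $\P(\tau_n<T_n)\to0$ and
$$
\log L_n=uS_n(g)-\frac{u^2}2\Gamma+o_\P(1).
$$
\end{lemma}

\begin{proof}
For $\delta>0$, let $w_\delta(x)$ be the supremum of $|\sigma^{-1}(x)\partial_\theta b(\theta,x)-g(x)|$ over $\theta\in\Theta$ with $|\theta-\theta_0|\leq\delta$. By {\bf(H4)}, $w_\delta\leq2\kappa$ and $w_\delta\to0$ pointwise as $\delta\to0$. Hence $\int w_\delta^2d\pi\to0$.

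Put $f_n:=\sqrt{T_n}\,h_n-ug$. For fixed $\delta$ and large $n$, the mean value inequality gives $|f_n|\leq|u|w_\delta$. Applying {\bf(H3)} to $w_\delta^2$ and then letting $\delta\to0$, we get
$$
\frac1{T_n}\int_0^{T_n}|f_n(X_s)|^2ds\toP0.
$$
The triangle inequality in $L^2([0,T_n])$ and {\bf(H3)} for $|g|^2$ now give $\int_0^{T_n}|h_n(X_s)|^2ds\toP u^2\Gamma$. As $u^2\Gamma<K$, it follows that $\P(\tau_n<T_n)\to0$. Finally,
$$
\int_0^{T_n}h_n(X_s)^\ast dB_s=uS_n(g)+S_n(f_n),
$$
and $S_n(f_n)\toP0$ by Lemma \ref{clt} with $v=0$.
\end{proof}

\begin{lemma}\label{girsanov}
As $n\to\infty$, $\|\Lambda_n-\E[L_n|X^n]\|_1\to0$.
\end{lemma}

\begin{proof}
Let $\Q_n:=L_n\cdot\P$ and $B':=B-\int_0^{\cdot\wedge\tau_n}h_n(X_s)ds$. By Girsanov's theorem, under $\Q_n$ we can solve \eqref{sde} with parameter $\theta_n$ and noise $(B',N)$. The sample of this solution $X'$ has density $p_n(\cdot;\theta_n)$. Since $b(\theta_0,\cdot)+\sigma h_n=b(\theta_n,\cdot)$, the process $X$ solves the same equation up to $\tau_n$. Thus $X$ and $X'$ have the same sample outside the event $\{\tau_n<T_n\}$.

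Let $q_n$ be the $\mu_n$-density of $X^n$ under $\Q_n$, so that $\E[L_n|X^n]=q_n(X^n)/p_n(X^n;\theta_0)$. By the coupling just described, the Cauchy--Schwarz inequality and \eqref{L2},
$$
\|\Lambda_n-\E[L_n|X^n]\|_1\leq\int|p_n(\cdot;\theta_n)-q_n|\,d\mu_n\leq2\Q_n(\tau_n<T_n)\leq2e^{K/2}\,\P(\tau_n<T_n)^{1/2}.
$$
This tends to zero by Lemma \ref{expansion}.
\end{proof}

\subsection{Main contribution: recovery from the sample}

We begin with a smooth, compactly supported integrand in place of $g$.

\begin{lemma}\label{key}
For every $\varphi\in C_c^1(\R^d;\R^d)$, there are statistics $Y_n$ such that $\|S_n(\varphi)-Y_n\|_2\to0$.
\end{lemma}

\begin{proof}
Define
$$
U_k:=\int_{t_k}^{t_{k+1}}\varphi(X_s)^\ast dB_s,\qquad Y_n:=\frac1{\sqrt{T_n}}\sum_{k=0}^{n-1}\E[U_k|X_{t_k},X_{t_{k+1}}],
$$
and let $D_k:=U_k-\E[U_k|X_{t_k},X_{t_{k+1}}]$. The variable $D_k$ is $\tf_{t_{k+1}}$-measurable. It is also a function of $X_{t_k}$ and of the increments of the noise after $t_k$, and these increments are independent of $\tf_{t_k}$. Hence $\E[D_k|\tf_{t_k}]=\E[D_k|X_{t_k}]=0$. The $D_k$ are therefore orthogonal, and
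$$
\|S_n(\varphi)-Y_n\|_2^2=\frac1{n\Delta_n}\sum_{k=0}^{n-1}\|D_k\|_2^2.
$$
Since $\varphi$ is bounded, the Burkholder--Davis--Gundy inequality gives $\|U_k\|_4\leq C\sqrt{\Delta_n}$. By Lemma \ref{proj}(ii), it is thus enough to find functions $Z_k$ of $(X_{t_k},X_{t_{k+1}})$ such that
\begin{equation}\label{L1}
\max_{0\leq k<n}\|U_k-Z_k\|_1=o\big(\sqrt{\Delta_n}\big).
\end{equation}

Let $\psi:=(\sigma^{-1})^\ast\varphi$, which is continuous with compact support. For all $x,y\in\R^d$,
\begin{equation}\label{weights}
|\psi(x)|\leq\frac C{1+|x|},\qquad|\varphi(y)-\varphi(x)|\leq C\,\frac{|y-x|}{1+|x|}.
\end{equation}
To check the second bound, suppose that $\varphi$ is supported in the centered ball of radius $R$. For $|x|\leq2R+1$, use that $\varphi$ is Lipschitz. For $|x|>2R+1$, the left side vanishes unless $|y|\leq R$, and in that case $|y-x|\geq(1+|x|)/2$.

Take $\psi_k:=\psi(X_{t_k})$ and $Z_k:=\psi_k^\ast(X_{t_{k+1}}-X_{t_k})$. Since $\sigma^\ast\psi=\varphi$, equation \eqref{sde} gives $U_k-Z_k=I_1-I_2-I_3$, where
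\begin{align*}
I_1&:=\int_{t_k}^{t_{k+1}}\Big(\varphi(X_s)-\varphi(X_{t_k})-\big(\sigma(X_s)-\sigma(X_{t_k})\big)^\ast\psi_k\Big)^\ast dB_s,\\
I_2&:=\int_{t_k}^{t_{k+1}}\psi_k^\ast\,b(\theta_0,X_s)ds,\qquad
I_3:=\int_{t_k}^{t_{k+1}}\!\int_{\R_0^d}\psi_k^\ast\,c(X_{s-},z)\widetilde N(ds,dz).
\end{align*}
By \eqref{weights} and {\bf(H1)}, the three integrands are bounded in norm by $C\rho_s$, $C(1+\rho_s)$ and $C\zeta(z)(1+\rho_{s-})$, respectively. Lemma \ref{moment} then gives $\|I_1\|_2+\|I_2\|_1\leq C\Delta_n$.

Split $I_3$ according to whether $\zeta(z)\leq\varepsilon$ or $\zeta(z)>\varepsilon$. Bound the first part in $L^2$ by the It\^o isometry. Bound the second in $L^1$ by integrating the absolute value of the integrand against $N(ds,dz)+\nu(dz)ds$. This yields
$$
\|I_3\|_1\leq C\Big(\Delta_n\int_{\{\zeta\leq\varepsilon\}}\zeta^2d\nu\Big)^{1/2}+C\Delta_n\int_{\{\zeta>\varepsilon\}}\zeta\,d\nu.
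$$
The last integral is at most $\varepsilon^{-1}\int\zeta^2d\nu$. With $\varepsilon=\Delta_n^{1/4}$, both terms are $o(\sqrt{\Delta_n})$, the first by dominated convergence. All these bounds are uniform in $k$, so \eqref{L1} holds.
\end{proof}

\begin{lemma}\label{recover}
There are statistics $\widehat S_n$, not depending on $u$, such that $S_n(g)-\widehat S_n\toP0$.
\end{lemma}

\begin{proof}
Let $a_n$ be the infimum of $\E[|S_n(g)-Y|\wedge1]$ over all statistics $Y$. For $\varphi\in C_c^1(\R^d;\R^d)$, Lemma \ref{key}, followed by Lemma \ref{clt} for $g-\varphi$, gives
$$
\limsup_{n\to\infty}a_n\leq\lim_{n\to\infty}\E\big[|S_n(g-\varphi)|\wedge1\big]\leq\|g-\varphi\|_\pi.
$$
Since $C_c^1$ is dense in $L^2(\pi)$, we get $a_n\to0$. Choose $\widehat S_n$ to attain the infimum within $1/n$.
\end{proof}

\subsection{Negligible contribution: the loss due to sampling}

By Lemmas \ref{clt} and \ref{recover}, $\widehat S_n\toL\mathcal N(0,\Gamma)$. Consider the statistic
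$$
V_n:=\exp\Big(u\widehat S_n-\frac{u^2}2\Gamma\Big).
$$
By Lemmas \ref{expansion} and \ref{recover}, $\log L_n-\log V_n\toP0$. As $\log V_n$ is tight, $L_n-V_n\toP0$.

Fix $m>0$ and apply Lemma \ref{proj}(i) with $U=L_n$ and $Z=V_n\wedge m$. Using \eqref{L2} and bounded convergence, we obtain
$$
\frac12\|L_n-\E[L_n|X^n]\|_1\leq\|L_n-L_n\wedge m\|_1+\|L_n\wedge m-V_n\wedge m\|_1\leq\frac{e^K}m+o(1).
$$
Since $m$ is arbitrary, the left side tends to zero, and Lemma \ref{girsanov} gives $\|\Lambda_n-L_n\|_1\to0$. Hence $\Lambda_n-V_n\toP0$. Since $1/V_n$ is tight, $\Lambda_n/V_n\toP1$. Taking logarithms proves Theorem \ref{main}.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{clt}}
Stop the local martingale $T_n^{-1/2}\int_0^\cdot f_n(X_s)^\ast dB_s$ at time $T_n$, or earlier if its bracket reaches $v+1$. Let $M_n$ and $A_n$ be the terminal values of the stopped martingale and of its bracket. Then $\P(M_n\neq S_n(f_n))\to0$, $A_n\leq v+1$ and $A_n\toP v$. For $\xi\in\R$, the associated complex exponential local martingale is bounded, so $\E[e^{i\xi M_n+\xi^2A_n/2}]=1$. Therefore
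$$
\big|e^{\xi^2v/2}\,\E[e^{i\xi M_n}]-1\big|\leq\E\big|e^{\xi^2v/2}-e^{\xi^2A_n/2}\big|\longrightarrow0,
$$
and L\'evy's continuity theorem applies.\qed

\subsection{Proof of Lemma \ref{proj}}
Conditional expectation is a contraction in every $L^p$. Since $D=(U-Z)-\E[U-Z|\mathcal G]$, this gives (i). It also gives $\|D\|_4\leq2\|U\|_4$. Then (ii) follows from H\"older's inequality $\|D\|_2\leq\|D\|_1^{1/3}\|D\|_4^{2/3}$.\qed

\subsection{Proof of Lemma \ref{moment}}
Write \eqref{sde} on $[t_k,s]$, and multiply it by the bounded $\tf_{t_k}$-measurable variable $(1+|X_{t_k}|)^{-1}$. By {\bf(H1)}, the three integrands are then bounded by $C(1+\rho_r)$, $C(1+\rho_r)$ and $\zeta(z)(1+\rho_{r-})$. Since $\Delta_n\leq1$, the Cauchy--Schwarz inequality and the It\^o isometry give
$$
\E[\rho_s^2]\leq C\int_{t_k}^s\big(1+\E[\rho_r^2]\big)dr.
$$
The function $r\mapsto\E[\rho_r^2]$ is bounded on $[t_k,t_{k+1}]$, so Gronwall's lemma completes the proof.\qed

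\end{document}
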